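\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\renewcommand{\pod}[1]{\allowbreak\mkern6mu(#1)}
\newcommand\one{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Totients and aliquot sums mod $p$]{A short proof of equidistribution mod $p$ for totients and aliquot sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebowitz-Lockard, Pollack, and Singha Roy showed that, modulo primes $p\le(\log x)^A$, Euler's function is equidistributed in the coprime residue classes (for $p\ge5$), and the sum of the proper divisors of a composite number is equidistributed in all residue classes. We deduce both results, in their full range, from one double count. The only facts about primes that we use are the Siegel--Walfisz theorem and Mertens' estimate.
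\end{abstract}
\maketitle

\section{Introduction}
Write $\phi$ for \textsf{Euler's totient}, $\sigma$ for the sum-of-divisors function, and $s(n)=\sigma(n)-n$ for the \textsf{aliquot sum} of $n$. This note gives short proofs of the two equidistribution theorems of Lebowitz-Lockard, Pollack, and Singha Roy \cite[Theorems 1.1 and 1.3]{LPR}. The first concerns $\phi$.

\begin{thm}\label{thm:phi}
Let $A>0$ be fixed. If $x,p\to\infty$, where $p\le(\log x)^A$ is prime, then uniformly for integers $a$ not divisible by $p$,
\[ \#\{n\le x:\phi(n)\equiv a\pmod p\}\sim\frac{x}{p(\log x)^{1/(p-1)}}. \]
\end{thm}

For a fixed prime $p\ge5$, equidistribution in the coprime classes goes back to Narkiewicz \cite{Nar}. It fails for $p=3$ (see \cite{DP}). Our argument also covers fixed $p$, so that the following statement, which combines the two results, needs no outside input.

\begin{cor}\label{cor:phi}
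Let $A>0$ be fixed. As $x\to\infty$, uniformly for primes $5\le p\le(\log x)^A$ and integers $a$ not divisible by $p$,
\[ \#\{n\le x:\phi(n)\equiv a\pmod p\}\sim\frac1{p-1}\#\{n\le x:p\nmid\phi(n)\}. \]
\end{cor}

The second theorem concerns $s$. Prime inputs are left out because they all have aliquot sum $1$.

\begin{thm}\label{thm:s}
Let $A>0$ be fixed. As $x\to\infty$, uniformly for primes $p\le(\log x)^A$ and all integers $a$,
\[ \#\{\text{composite }n\le x:s(n)\equiv a\pmod p\}\sim\frac xp. \]
\end{thm}

(The remaining theorem of \cite{LPR}, on how often $p\mid\phi(n)$, has a short independent proof there, and we do not discuss it.)

In \cite{LPR}, each of Theorems \ref{thm:phi} and \ref{thm:s} is proved by two separate arguments. Slowly growing $p$ are handled by the Landau--Selberg--Delange method and Jacobi sums, and larger $p$ by splitting off the largest prime factor of $n$, following Banks, Harman, and Shparlinski \cite{BHS}. Both arguments call on the fundamental lemma of the sieve. Pollack and Singha Roy later avoided the Landau--Selberg--Delange method for $\phi$ by splitting off many large prime factors \cite{PSR1,PSR2,PSR3}. The last two of these papers prove Corollary \ref{cor:phi} even for composite moduli coprime to $6$, which we do not treat. Besides the Siegel--Walfisz theorem, applied to each of these primes in turn, they use smooth number estimates, the Brun--Titchmarsh inequality, and mean value bounds for multiplicative functions. To pass from there to Theorem \ref{thm:phi}, one still needs an asymptotic formula for $\#\{n\le x:p\nmid\phi(n)\}$, such as the sieve result \cite[Lemma 3.1]{LPR}. For Theorem \ref{thm:s}, we know of no earlier proof other than the original one.

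We do not order the prime factors of $n$ at all. Instead we count the factorizations $n=mq$, with $q$ prime, giving each the weight $\log q$. This is Chebyshev's device, in the form applied to multiplicative functions by Wirsing \cite{Wir}. It converts a count of $n$ into a sum of $1/m$ (Lemma \ref{lem:main}), and such sums can be estimated by hand. In particular, the factor $(\log x)^{1/(p-1)}$ in Theorem \ref{thm:phi} comes directly from an Euler product. No sieve or character sum is needed, and $p$ is never compared with $\log\log x$.

Several ideas from \cite{LPR} are retained. For $\phi$, an upper bound in the class $-a$ is used to obtain the lower bound in the class $a$. For $s$, we start from the same identity $s(mq)=s(m)q+\sigma(m)$. As in \cite[\S5]{LPR}, the $m$ for which this is identically $a$ mod $p$ are controlled by means of two more prime factors, and the least such $m$ by the inequality $s(m)\ge p$.

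\subsection*{Notation and conventions}
The letters $p$ and $q$ denote primes, and all congruences are modulo $p$. If $S$ is a set of positive integers, then $\one_S$ is its indicator function and $S(t)=\#\{n\le t:n\in S\}$. Throughout,
\[ \delta=\frac1{p-1},\qquad y=\exp((\log x)^{1/4}),\qquad L=\exp((\log x)^{1/2}),\qquad X=\frac xy. \]
Implied constants may depend on $A$, and all estimates are uniform in $a$. A uniform asymptotic formula can be tested along sequences of triples $(x,p,a)$. Passing to a subsequence, it is enough to consider fixed $p$ and $p\to\infty$.

\section{Preparation}
We use Mertens' estimate $\sum_{q\le t}1/q=\log\log t+O(1)$ and the following form of the Siegel--Walfisz theorem. For each fixed $C>0$, uniformly for $t\ge2$, all primes $p$, and $b\not\equiv0$,
\begin{equation}\label{eq:SW}
\sum_{q\le t,\ q\equiv b}\log q=\delta t+O_C\left(\frac{t}{(\log t)^C}\right).
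\end{equation}
For $p\le(\log t)^{C+1}$ this follows from \cite[Corollary 11.21]{MV}. For larger $p$ it is trivial, as the sum is at most $(1+t/p)\log t$.

Say that a set $S$ of positive integers has \textsf{class count} $\nu$ if, for each $m\ge1$, there are $\nu(m)$ coprime residue classes mod $p$ with this property: for primes $q\nmid mp$, we have $mq\in S$ exactly when $q$ lies in one of these classes. Any set defined by congruences among $n$, $\phi(n)$, and $\sigma(n)$ has a class count, because $\phi(mq)=\phi(m)(q-1)$ and $\sigma(mq)=\sigma(m)(q+1)$ when $q\nmid m$.

\begin{lem}\label{lem:main}
Let $A>0$ be fixed. As $x\to\infty$, uniformly for $p\le(\log x)^A$ and sets $S$ having a class count $\nu$,
\[ S(x)=(1+o(1))\frac{\delta x}{\log x}\sum_{m\le X}\frac{\nu(m)}m+O\left(\frac{x}{p(\log x)^2}\right). \]
\end{lem}

\begin{proof}
For $n\le x$, let $w(n)$ be the sum of $\log q$ over all factorizations $n=mq$ with $m\le X$ and $q\nmid mp$. We evaluate $W=\sum_{n\le x,\,n\in S}w(n)$ in two ways.

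First fix $m\le X$ and sum over $q\le x/m$. Since $x/m\ge y$, applying \eqref{eq:SW} with $C=8A+8$ to each of the $\nu(m)<p$ classes gives
\[ \nu(m)\frac{\delta x}{m}+O\left(\frac{px}{m(\log x)^{2A+2}}+\log x\right), \]
where the term $\log x$ allows for the primes $q\mid m$. Both errors are $O(x/(mp(\log x)^2))$. Summing on $m$,
\begin{equation}\label{eq:W}
W=\delta x\sum_{m\le X}\frac{\nu(m)}m+O\left(\frac{x}{p\log x}\right).
\end{equation}

Next fix $n\le x$. Write $n=dr$, where $r$ is the product of the primes $q>y$ that divide $n$ exactly once. For large $x$ we have $p<y$, so each of these primes contributes to $w(n)$. Thus $\log r\le w(n)\le\log x$, and $w(n)=\log x+O(\log L)$ unless $r\le x/L$. We count the exceptions by Rankin's trick. Put $\eta=1/\log y$, so that $L^\eta=y$, and take $x$ large enough that $\eta\le1/4$. Let $d$ run over the positive integers that no prime $q>y$ divides exactly once. The number of exceptional $n\le x$ is at most
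\[ \sum_d\min\left\{\frac xd,\frac xL\right\}\le\frac{x}{L^\eta}\sum_d\frac1{d^{1-\eta}}
\le\frac xy\prod_{q\le y}\left(1+\frac eq\right)\prod_q\left(1+O(q^{-3/2})\right)\ll\frac{x\log x}{y}. \]
Here we used that $q^\eta\le e$ for $q\le y$, and that the first product is $\ll(\log y)^e\le\log x$ by Mertens' estimate. Therefore
\[ W=(1+o(1))S(x)\log x+O(x(\log x)^2/y), \]
and comparison with \eqref{eq:W} proves the lemma.
\end{proof}

Partial summation leads back from counts to reciprocal sums:
\begin{equation}\label{eq:back}
\sum_{\substack{L<m\le x\\ m\in S}}\frac1m\le\frac{S(x)}x+\int_L^x\frac{S(t)}{t^2}\,\mathrm{d}t.
\end{equation}
If $p\le(\log x)^A$ and $L\le t\le x$, then $p\le(\log t)^{2A}$. So a bound for $S(x)$ that has been proved for every $A$ applies uniformly to $S(t)$ in \eqref{eq:back}.

\section{Totients in coprime residue classes: Proofs of Theorem \ref{thm:phi} and Corollary \ref{cor:phi}}

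For $a\not\equiv0$, let $N_a(t)$ be the number of $n\le t$ with $\phi(n)\equiv a$, and let $H_a(t)$ be the sum of their reciprocals. Define $N(t)$ and $H(t)$ in the same way from the condition $\phi(n)\not\equiv0$.

The congruence $\phi(m)(q-1)\equiv a$ has one solution $q\not\equiv0$ if $\phi(m)\not\equiv0,-a$, and none otherwise. So for $p\le(\log x)^A$, Lemma \ref{lem:main} reads
\begin{equation}\label{eq:phi}
N_a(x)=(1+o(1))\frac{\delta x}{\log x}\bigl(H(X)-H_{-a}(X)\bigr)+O\left(\frac{x}{p(\log x)^2}\right).
\end{equation}

\begin{lem}\label{lem:H}
If $t,p\to\infty$, then $H(t)\sim(\log t)^{1-\delta}$.
\end{lem}

\begin{proof}
Let $G$ consist of $p^2$ and the primes $q\le t$ with $q\equiv1$. An integer $m\le t$ has $\phi(m)\not\equiv0$ exactly when no element of $G$ divides it. Let $d$ run over all products of elements of $G$, allowing repetitions and the empty product, and put
\[ \Pi=\sum_d\frac1d=\prod_{g\in G}\left(1-\frac1g\right)^{-1}. \]
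We show that $\Pi\sim(\log t)^\delta$ and that $\Pi H(t)\sim\log t$.

By \eqref{eq:SW} with $C=2$ and partial summation, uniformly for $u\ge2$,
\begin{equation}\label{eq:mertens}
\sum_{q\le u,\ q\equiv1}\frac{\log q}q=\delta\log u+O(1).
\end{equation}
Let $z=\min\{t,\exp(\sqrt p)\}$. The primes in $G$ up to $z$ have reciprocal sum at most $\sum_{k\le z}1/(kp)=o(1)$. By \eqref{eq:mertens} and partial summation, those exceeding $z$ have reciprocal sum
\[ \delta(\log\log t-\log\log z)+O(1/\log z)=\delta\log\log t+o(1). \]
Every $g\in G$ exceeds $p$, so $\log\Pi=\sum_{g\in G}1/g+O(1/p)=\delta\log\log t+o(1)$. This is the first claim.

Since the elements of $G$ are pairwise coprime, every positive integer is uniquely of the form $dm$ with $m$ divisible by no element of $G$. Hence, when we multiply out $\Pi H(t)=\sum_{d,m}1/(dm)$, the denominators are distinct and include all positive integers up to $t$. Thus $\Pi H(t)\ge\log t$. Now fix $\epsilon>0$. The terms with $d\le t^\epsilon$ have $dm\le t^{1+\epsilon}$, so they total at most $1+(1+\epsilon)\log t$. The other terms total at most
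\[ \frac{H(t)}{\epsilon\log t}\sum_d\frac{\log d}d=\frac{\Pi H(t)}{\epsilon\log t}\sum_{g\in G}\frac{\log g}{g-1}=o(\Pi H(t)), \]
by \eqref{eq:mertens}. As $\epsilon$ is arbitrary, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
Lemma \ref{lem:H} gives $H(X)\sim(\log x)^{1-\delta}$. Dropping $H_{-a}(X)$ from \eqref{eq:phi}, we get $N_a(x)\ll x/(p(\log x)^\delta)$, for every $A$ and every $a\not\equiv0$. We insert this bound, for the class $-a$, into \eqref{eq:back}, and estimate the terms $m\le L$ trivially. This yields
\[ H_{-a}(X)\ll\log L+\frac{(\log x)^{1-\delta}}p=o\bigl((\log x)^{1-\delta}\bigr). \]
Now \eqref{eq:phi} gives $N_a(x)\sim x/(p(\log x)^\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phi}]
When $p\to\infty$, sum Theorem \ref{thm:phi} over $a$. So let $p\ge5$ be fixed. Then $H(X)\to\infty$, since the primes $q\not\equiv1$ have divergent reciprocal sum. Summing \eqref{eq:phi} over $a$ gives $N(x)\sim(p-2)\delta xH(X)/\log x$. Dividing \eqref{eq:phi} by this, and noting that $1-\delta=(p-2)\delta$, we find that
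\[ \frac{N_a(x)}{N(x)}-\delta=-\frac1{p-2}\left(\frac{H_{-a}(X)}{H(X)}-\delta\right)+o(1). \]
Let $\Delta=\max_a\limsup_{x\to\infty}|N_a(x)/N(x)-\delta|$, so that $\Delta\le1$. By partial summation, $H_{-a}(X)/H(X)$ is a weighted average of the ratios $N_{-a}(t)/N(t)$ for $1\le t\le X$. Any bounded range of $t$ has weight $o(1)$, because $H(X)\to\infty$. The last display therefore gives $\Delta\le\Delta/(p-2)$, and so $\Delta=0$.
\end{proof}

\section{Aliquot sums of composite numbers: Proof of Theorem \ref{thm:s}}

The case of fixed $p$ is classical (see \cite{AE} and \cite[\S1]{LPR}), and we recall the argument. The integers not exactly divisible by any prime $q\le z$ with $q\equiv-1$ have density $\prod_{q\le z,\,q\equiv-1}(1-1/q+1/q^2)$, which tends to $0$ as $z\to\infty$. So outside a set of density zero, $\sigma(n)\equiv0$ and hence $s(n)\equiv-n$. The primes also have density zero, and the result follows.

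From now on $x,p\to\infty$ with $p\le(\log x)^A$. Write $h(S)=\sum_{m\le X,\,m\in S}1/m$.

\begin{lem}\label{lem:thin}
Uniformly over sets $S$ having a class count $\nu\le2$, we have $h(S)=o(\log x)$.
\end{lem}

\begin{proof}
Lemma \ref{lem:main} gives $S(t)\ll t/p$ for $L\le t\le x$. By \eqref{eq:back}, $h(S)\ll\log L+(\log x)/p$.
\end{proof}

Put
\[ U=\{n:s(n)\equiv0\},\qquad V=\{n:\sigma(n)\equiv a\},\qquad D=\{n>1:n\equiv\sigma(n)\equiv a\}, \]
so that $D=(U\cap V)\setminus\{1\}$. When $q\nmid m$,
\[ s(mq)=s(m)q+\sigma(m). \]
If $p\nmid m$, the right side is a nonzero polynomial in $q$ modulo $p$, since its value at $-1$ is $m$. So $\{n\in U:p\nmid n\}$ has class count at most $1$. The multiples of $p$ add only $O((\log x)/p)$ to $h(U)$, and Lemma \ref{lem:thin} gives $h(U)=o(\log x)$.

Now consider the set of composite $n$ with $s(n)\equiv a$. Its class count has $\nu(1)=0$. For $m>1$, the number of classes $q\not\equiv0$ with $s(m)q\equiv a-\sigma(m)$ is $1$, $0$, or $p-1$, according as $m$ lies in neither, one, or both of $U$ and $V$. That is,
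\[ \nu(m)=1-\one_U(m)-\one_V(m)+p\,\one_D(m)\qquad(m>1). \]
By Lemma \ref{lem:main}, the theorem follows if $\sum_{m\le X}\nu(m)/m\sim\log x$. So it remains to show that
\begin{equation}\label{eq:goal}
p\,h(D)-h(V)=o(\log x).
\end{equation}

\subsection{The class $a\equiv0$}
Here the two terms cancel. Every divisor of $pk$ that does not divide $k$ is a multiple of $p$, so $\sigma(pk)\equiv\sigma(k)$ for all $k$. Hence $D=\{pk:k\in V\}$, and
\[ p\,h(D)=\sum_{k\le X/p,\ k\in V}\frac1k=h(V)+O(\log p), \]
which gives \eqref{eq:goal}.

\subsection{The classes $a\not\equiv0$}
Here both terms are small. The congruence $\sigma(m)(q+1)\equiv a$ has at most one solution $q$, so $h(V)=o(\log x)$ by Lemma \ref{lem:thin}.

Suppose that $mq\in D$ with $q\nmid mp$. From $mq\equiv a$ we see that $p\nmid m$ and that $m$ determines $q$ mod $p$. Multiplying $\sigma(m)(q+1)\equiv a$ by $m$ shows that $m$ belongs to
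\[ E=\{n:p\nmid n,\ (n+a)\sigma(n)\equiv an\}. \]
Thus the class count of $D$ is at most $\one_E$. In turn, for $q\nmid mp$, we have $mq\in E$ exactly when $p\nmid m$ and
\[ \sigma(m)(mq+a)(q+1)-amq\equiv0. \]
This polynomial in $q$ has degree at most $2$ and takes the value $am\not\equiv0$ at $-1$, so it has at most two roots. Lemma \ref{lem:thin} gives $h(E)=o(\log x)$, and then Lemma \ref{lem:main} gives $D(x)=o(x/p)$, for every $A$.

By \eqref{eq:back}, the elements of $D$ exceeding $L$ contribute $o((\log x)/p)$ to $h(D)$. Since $D$ lies in a single residue class, the elements in $(p,L]$ contribute $O((\log L)/p)$, and there is at most one element $m\le p$. For this $m$, the number $s(m)$ is a positive multiple of $p$, so
\[ p\le s(m)=m\sum_{d\mid m,\ d>1}\frac1d\le m\log m\le m\log p, \]
and $1/m\le(\log p)/p$. Altogether $p\,h(D)=o(\log x)$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:s}.\qed

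\begin{thebibliography}{99}

\bibitem{AE}
L. Alaoglu and P. Erd\H{o}s, \emph{A conjecture in elementary number theory}, Bull. Amer. Math. Soc. \textbf{50} (1944), 881--882.

\bibitem{BHS}
W.\,D. Banks, G. Harman, and I.\,E. Shparlinski, \emph{Distributional properties of the largest prime factor}, Michigan Math. J. \textbf{53} (2005), 665--681.

\bibitem{DP}
T. Dence and C. Pomerance, \emph{Euler's function in residue classes}, Ramanujan J. \textbf{2} (1998), 7--20.

\bibitem{LPR}
N. Lebowitz-Lockard, P. Pollack, and A. Singha Roy, \emph{Distribution mod $p$ of Euler's totient and the sum of proper divisors}, arXiv:2105.12850.

\bibitem{MV}
H.\,L. Montgomery and R.\,C. Vaughan, \emph{Multiplicative number theory. I. Classical theory}, Cambridge University Press, Cambridge, 2007.

\bibitem{Nar}
W. Narkiewicz, \emph{On distribution of values of multiplicative functions in residue classes}, Acta Arith. \textbf{12} (1966/67), 269--279.

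\bibitem{PSR1}
P. Pollack and A. Singha Roy, \emph{Joint distribution in residue classes of polynomial-like multiplicative functions}, arXiv:2105.12854.

\bibitem{PSR2}
P. Pollack and A. Singha Roy, \emph{Distribution in coprime residue classes of polynomially-defined multiplicative functions}, arXiv:2303.14600.

\bibitem{PSR3}
P. Pollack and A. Singha Roy, \emph{Mean values of multiplicative functions and applications to residue-class distribution}, arXiv:2402.16266.

\bibitem{Wir}
E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}
\end{document}
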